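\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}

\title[Pseudo-Anosov symplectic automorphisms]{Pseudo-Anosov symplectic automorphisms of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every even dimension greater than two, we construct a closed simply connected symplectic manifold with a smooth symplectic automorphism that preserves a transverse pair of singular measured Lagrangian foliations and scales their measures by $\Lambda^{\pm1}$, where $\Lambda>1$. The automorphism is isotopic to the identity: smoothly in dimension at least six, and topologically in dimension four. Nevertheless, the Floer homology of its $m$-th iterate has dimension asymptotic to $\Lambda^m$, and its topological entropy $\log\Lambda$ is the least in its symplectic isotopy class. This answers a question of Dimitrov, Haiden, Katzarkov and Kontsevich with examples whose dynamics is forced by the symplectic form alone.
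\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov homeomorphism of a closed surface preserves two transverse singular measured foliations and scales their measures by $\lambda^{\pm1}$. The number $\lambda$ is the growth rate of geometric intersection numbers and of periodic points, and $\log\lambda$ is the least topological entropy in the isotopy class \cite{Th,FLP}. We use the following extension of the definition to higher dimensions. All symplectic automorphisms in this paper are $C^\infty$.

\begin{definition}\label{def pA}
A symplectic automorphism $\psi$ of a closed symplectic manifold $X$ is {\em pseudo-Anosov with stretch factor $\Lambda>1$} if there are a closed invariant set $\Sigma$, which is a finite union of submanifolds of codimension at least two, and invariant continuous foliations $\mathcal F^u,\mathcal F^s$ of $X\setminus\Sigma$ such that
\begin{enumerate}
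\item the leaves are $C^1$ Lagrangian submanifolds, and the two leaves through any point are transverse,
\item the foliations carry transverse measures $\nu^u,\nu^s$, of full support and without atoms, with $\nu^u(\psi D)=\Lambda^{-1}\nu^u(D)$ and $\nu^s(\psi D)=\Lambda\nu^s(D)$ for transversals $D$.
\end{enumerate}
\end{definition}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite[Section 4]{DHKK} asked for symplectic automorphisms with such foliations in dimension greater than two. Lee \cite{Lee} treated the version of the question for laminations, using Penner-type products of Dehn twists. Categorical versions are studied in \cite{FFHKL,BL}.

Hyperbolic symplectic toral automorphisms and products of surface maps have invariant Lagrangian foliations, and Kummer constructions give simply connected examples. Related four-dimensional maps were constructed by Farb--Looijenga \cite{FL} and Martelli \cite{Ma}. In these examples the complexity is already visible in homology or in the fundamental group. In the other direction, Floer theory detects exponential growth that classical invariants miss \cite{Sm}, even for automorphisms that are smoothly isotopic to the identity; see \cite{KK,Lee2} for Liouville domains and \cite{GWX} for K3 surfaces. These results give lower bounds for topological entropy, but no invariant foliations.

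We show that foliations, Floer-theoretic growth and minimal entropy occur together in classes that are trivial from the point of view of topology.

\begin{theorem}\label{thm foliation}
For every $n\ge2$ there are a closed simply connected symplectic manifold $X$ of dimension $2n$ and a pseudo-Anosov symplectic automorphism $\psi$ of $X$ which is smoothly isotopic to the identity if $n\ge3$, and topologically isotopic to the identity if $n=2$.
\end{theorem}

The construction produces a pair $(X,\psi)$ from any odd integer $k\ge 2n+1$ and any {\em admissible word} in two letters, a notion defined in Section 3. Every positive word involving both letters is admissible, and $\psi$ always acts trivially on rational cohomology. The next three theorems hold for all of these pairs. We write $\Lambda$ for the stretch factor.

\begin{theorem}\label{thm entropy}
We have $\htop(\psi)=\log\Lambda$. Every symplectic automorphism $\phi$ which is symplectically isotopic to $\psi$ satisfies $\htop(\phi)\ge\log\Lambda$.
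\end{theorem}

\begin{theorem}\label{thm lagrangian}
There are Lagrangian tori $L,L'\subset X$ such that, for all $m\ge1$, the tori $\psi^m(L)$ and $L'$ are transverse and
\[\dim HF(\psi^m(L),L')=|\psi^m(L)\cap L'|.\]
This number is asymptotic to a positive multiple of $\Lambda^m$.
\end{theorem}

\begin{theorem}\label{thm fixed}
The dimension of the fixed point Floer homology $HF(\psi^m)$ and the number of isolated fixed points of $\psi^m$ are both $(1+o(1))\Lambda^m$. In particular, if $\phi$ is symplectically isotopic to $\psi$ and $\phi^m$ is nondegenerate, then $\phi^m$ has at least $(1-o(1))\Lambda^m$ fixed points.
\end{theorem}

Floer homology is taken over the Novikov field of characteristic $2$.

The manifold $X$ is a smoothing of a finite quotient of a product of surfaces. On the surfaces we use Thurston's construction \cite{Th}, made smooth by the slow-down of Katok \cite{Ka} and Gerber--Katok \cite{GK}. The main point is to choose the surface maps so that they act trivially on homology, while the number of prongs at every singularity is congruent to $2$ modulo a large odd integer $e$. The unstable direction then defines a $\Z/e$-grading on $X$ in the sense of Seidel \cite{Se}, and the Floer generators away from $\Sigma$ all have the same degree. They therefore cannot cancel one another. Because $e$ is odd, this is compatible with their signed count being bounded.

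\begin{remark}
In our examples $\Sigma$ consists of symplectic hypersurfaces, along which the foliations have ordinary prong singularities with at least two prongs, and disjoint coisotropic submanifolds $S^2\times Z$. For $n=2$ the latter are Lagrangian spheres fixed by $\psi$, which behave like the boundary circles of a surface. So we do not claim that $\psi$ is pseudo-Anosov in the categorical sense of \cite{DHKK} or \cite{FFHKL}. We also do not know whether $\psi$ can be chosen smoothly isotopic to the identity when $n=2$.
\end{remark}

Section 2 collects preliminaries, and Section 3 constructs the surface maps. We prove Theorem \ref{thm foliation} in Section 4, and Theorems \ref{thm entropy}--\ref{thm fixed} in Section 5.

\section{Preliminaries}

\subsection{Singular Lagrangian distributions}

Let $W$ be a symplectic vector bundle over a compact oriented surface $R$, and let $E$ be a Lagrangian subbundle over $\partial R$. The Maslov index $\mu(W,E)$ is additive under cutting, vanishes if $E$ extends over $R$, and equals $2c_1(W)$ if $R$ is closed \cite[Appendix C]{MS}.

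Now let $W$ be a symplectic vector bundle over a closed manifold $M$. Let $\Sigma'\subset\Sigma\subset M$ be closed sets such that $\Sigma\setminus\Sigma'$ is a submanifold of codimension two and $\Sigma'$ is a finite union of submanifolds of codimension at least three.

\begin{definition}
Let $E$ be a Lagrangian subbundle of $W$ over $M\setminus\Sigma$. Its {\em multiplicity} at a point of $\Sigma\setminus\Sigma'$ is the Maslov index of $(W,E)$ on a small transverse disk, defined up to sign. We call $E$ {\em $e$-divisible} if all of its multiplicities are divisible by $e$.
\end{definition}

\begin{lemma}\label{lem maslov}
If $E$ is $e$-divisible and $u:R\to M$ satisfies $u(\partial R)\cap\Sigma=\varnothing$, then $e$ divides $\mu(u^*W,u^*E)$.
\end{lemma}

\begin{proof}
Perturb $u$ so that it misses $\Sigma'$ and meets $\Sigma$ transversally in finitely many points. The bundle $u^*E$ is defined outside small disks around these points. Hence the index is a signed sum of multiplicities.
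\end{proof}

\subsection{Floer homology and entropy}

Let $L$ be a closed Lagrangian submanifold of a closed symplectic manifold $(X^{2n},\omega)$, with $n\geq 2$. We call $L$ {\em strongly negative} if its Maslov class $\mu_L$ satisfies
\[\mu_L=-\tau[\omega]\ \text{ in } H^2(X,L;\R),\qquad \mu_L\big(H_2(X,L;\Z)\big)\subset e\Z,\]
for some $\tau>0$ and some $e\ge 2n-1$.

In this case a nonconstant holomorphic sphere, or disk with boundary on $L$, has Maslov index at most $-e$. Simple spheres and simple disks have expected dimensions at most $2n-6-e$ and $n-3-e$, so they do not occur in generic two-parameter families of almost complex structures. A nonconstant sphere covers a simple one, and the existence of a nonconstant disk implies that of a simple one \cite{La}. Thus there is no bubbling.

The usual constructions \cite{Fl,DS} therefore define $HF(L,L')$ for strongly negative $L,L'$, and $HF(\phi)$ for every symplectic automorphism $\phi$ of such an $X$. Both are invariant under Hamiltonian isotopy. The differentials count strips, respectively cylinders, of index one.

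The next lemma is a known consequence of Yomdin's theorem; compare \cite{FS,CGG}.

\begin{lemma}\label{lem yomdin}
If $L,L'$ are strongly negative and $\phi$ is a symplectic automorphism, then
\[\limsup_{m\to\infty}\tfrac1m\log\dim HF(\phi^m(L),L')\le\htop(\phi).\]
\end{lemma}

\begin{proof}
Choose functions $h_1,\dots,h_N$ on $L'$ whose differentials span every cotangent space. For $s$ in a small ball of $\R^N$, let $L'_s$ be the graph of $\sum s_i\,dh_i$ in a Weinstein neighborhood of $L'$. The evaluation map of this family is a submersion. So for every closed $n$-dimensional submanifold $P\subset X$, almost every $L'_s$ is transverse to $P$, and the coarea formula gives
\[\int|P\cap L'_s|\,ds\le \mathrm{const}\cdot\operatorname{vol}(P),\]
with a constant independent of $P$. Hence $\dim HF(\phi^m(L),L')\le\mathrm{const}\cdot\operatorname{vol}(\phi^m(L))$. By \cite{Yo}, the exponential growth rate of this volume is at most $\htop(\phi)$.
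\end{proof}

\subsection{Smoothing a node}

Identify $\mathbb C^2$ with the quaternions, with complex structure given by right multiplication by $\mathbf k$. Regard $T^*S^2$ as the set of pairs $(q,p)$ of imaginary quaternions with $|q|=1$ and $p\perp q$. The map
\begin{equation}\label{eq node}
\Theta(x)=\big(x\mathbf i\bar x/|x|^2,\ x\mathbf j\bar x/4\big)
\end{equation}
pulls $p\cdot dq$ back to $\frac12\langle x\mathbf k,dx\rangle$. By equivariance and homogeneity it suffices to check this at $x=1$, where it is immediate. Thus $\Theta$ induces a symplectomorphism $(\mathbb C^2\setminus0)/\pm1\to T^*S^2\setminus S^2$.

A function is {\em flat} along a set if it vanishes there to infinite order.

\begin{lemma}\label{lem flat}
Let $h$ be a germ of a diffeomorphism of $(\mathbb C^2,0)$ which commutes with $-1$, and suppose that $h-\id$ is flat at $0$. Then $\Theta h\Theta^{-1}$, extended by the identity on $S^2$, is a germ of a diffeomorphism of $T^*S^2$ along $S^2$. The same holds for smooth families.
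\end{lemma}

\begin{proof}
The components of $\Theta$ and of its local inverses are smooth and homogeneous in $x$ and in $p$ respectively, and $|p|=|x|^2/4$. So each of their derivatives is bounded by a power of $1/|x|$ near the origin. By the chain rule and flatness, every derivative of the $\R^6$-valued map $\Theta h\Theta^{-1}-\id$ is $O(|p|^N)$ for every $N$. The same applies to $h^{-1}$, and to derivatives in parameters.
\end{proof}

\section{Pseudo-Anosov maps on two surfaces}

For the rest of the paper, fix $n\ge2$ and an odd integer $k\ge2n+1$, and put $e=k-2$. In this section we construct two surfaces $B$ and $C$, and a smooth pseudo-Anosov map on each.

\subsection{A flat sphere and two covers}

In cylindrical coordinates $(\theta,h)$ on the sphere $S_0$, consider the curves
\[a=\{h=0\},\qquad b=\{h=\tfrac12\sin k\theta\}.\]
They cross $2k$ times. Their complement consists of two $2k$-gons and $2k$ bigons. Let $P$ be the set of the $k$ bigons north of $a$, and $P'$ the set of the other $k$ bigons.

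Place a unit square at each crossing, with $a$ horizontal and $b$ vertical. These squares form the cell structure dual to $a\cup b$ and make $S_0$ a flat surface. There is a vertex of angle $k\pi$ in each $2k$-gon. There is a vertex of angle $\pi$ in each bigon; we call it a {\em pole} and identify it with its bigon. Each of $a,b$ is the core of a cylinder of circumference $2k$ and width $1$ made of all the squares. We will use the following observation.
\begin{equation}\label{eq disks}
\begin{gathered}
\text{The disk north of $a$ and the disk south of $b$}\\ \text{each contain exactly the poles in $P$.}
\end{gathered}
\end{equation}

Let $C\to S_0$ be the double cover branched at the $2k$ poles. Let $G=(\Z/2)^{n-1}$, with basis $\iota_1,\dots,\iota_{n-1}$. Let $B\to S_0$ be the $G$-cover whose monodromy is $\iota_j$ at two poles of $P'$ for each $j\ge2$, and is $\iota_1$ at all remaining poles. Both surfaces are connected and have genus at least two. For $n=2$ they coincide.

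Below, $S$ denotes either $B$ or $C$, and $a_S,b_S$ denote the preimages of $a,b$. The preimages of the vertices are the {\em marked points}. A marked point has angle $\kappa\pi$, where $\kappa=2$ over a pole and $\kappa=k$ otherwise.

By \eqref{eq disks}, every component of the preimage of either disk named there is a double cover branched at $k$ points. Its boundary is connected because $k$ is odd. Hence {\em every component of $a_S$ and of $b_S$ is separating}, and is the core of a cylinder of circumference $4k$ and width $1$.

\subsection{Admissible words}

Twisting these cylinders linearly gives affine homeomorphisms $f_\alpha,f_\beta$ of $S$. They fix the marked points and commute with the deck group. Up to sign, their derivatives are
\[A_\alpha=\begin{pmatrix}1&4k\\0&1\end{pmatrix},\qquad A_\beta=\begin{pmatrix}1&0\\4k&1\end{pmatrix}.\]
Let $\Gamma$ be the free group on $\alpha,\beta$. A word $w\in\Gamma$ defines a homeomorphism $f_w$ and a matrix $A_w$. By ping-pong, $w\mapsto\pm A_w$ embeds $\Gamma$ in $PSL_2(\Z)$.

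Lift the action of $A_\alpha$ on angles of rays to the homeomorphism $\tilde A_\alpha$ of $\R$ which fixes $\pi\Z$. Lift that of $A_\beta$ to the homeomorphism $\tilde A_\beta$ which fixes $\frac\pi2+\pi\Z$. This defines $\tilde A_w$ for all $w$. At each marked point $f_\alpha$ fixes the horizontal rays and $f_\beta$ fixes the vertical rays. So $f_w$ acts on the circle $\R/\kappa\pi\Z$ of rays by $\tilde A_w$.

\begin{definition}
A word $w$ is {\em admissible} if $A_w$ is hyperbolic and $\tilde A_w$ has a fixed point.
\end{definition}

If $w$ is admissible, then $f_w$ is pseudo-Anosov and preserves every stable and unstable prong at every marked point. A positive word involving both letters is admissible, since its trace exceeds $2$ and $\tilde A_w$ maps $[0,\frac\pi2]$ into itself.

\begin{lemma}\label{lem normal}
Every nontrivial normal subgroup of $\Gamma$ contains an admissible word.
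\end{lemma}

\begin{proof}
Such a subgroup is a nonelementary Fuchsian group, so it contains a hyperbolic element $v$. Identify $\R P^1$ with $\R\cup\{\infty\}$ so that $\alpha$ acts by a translation. The attracting and repelling points $p^+,p^-$ of $v$ lie in $\R$.

If $M$ is large in absolute value and has the appropriate sign, there is a compact interval $J\subset\R$ which contains $p^+$ and $\alpha^Mp^-$ in its interior, and contains neither $p^-$ nor $\alpha^Mp^+$. After replacing $v$ by a high power, both $v$ and $v'=\alpha^Mv^{-1}\alpha^{-M}$ map $J$ into its interior. So does $w=vv'$, and hence $A_w$ is hyperbolic.

Let $\tilde J$ be a lift of $J$ to the line of angles. The lifts of $v$ and $v'$ which have fixed points map $\tilde J$ into itself. They differ from $\tilde A_v$ and $\tilde A_{v'}$ by translations by opposite multiples of $\pi$, because $v'$ is conjugate to $v^{-1}$. These translations commute with all lifts. Thus $\tilde A_w(\tilde J)\subset\tilde J$, and $w$ is admissible.
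\end{proof}

\subsection{Smooth models}

Fix an admissible word $w$. Put $f=f_w$ and $A=A_w$, and let $\lambda>1$ be the larger eigenvalue of $A$. Take flat coordinates $s=(s_1,s_2)$, defined up to sign and translation, in which the area form is $ds_1\wedge ds_2$ and $f$ has derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$. Define the cones
\[\mathcal C^u=\{|ds_2|\le|ds_1|\},\qquad\mathcal C^s=\{|ds_1|\le|ds_2|\}.\]
The eigendirections of $A$ are irrational, so neither is the direction of $a$ or $b$. By rescaling $s_1$ and $s_2$ inversely, we arrange that the absolute slopes of $a$ and $b$ have product $1$. We may then write $\{a,b\}=\{c,c'\}$, where $c$ is tangent to $\mathcal C^u$ and $c'$ is tangent to $\mathcal C^s$. Distances are measured by $ds_1^2+ds_2^2$.

We now slow $f$ down near the marked points, following \cite{Ka,GK}. In view of Lemma \ref{lem flat}, we need a model which is infinitely tangent to the identity there, so we give the details.

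Choose $r_1>0$ so that the disks of radius $\lambda^2r_1$ around the marked points are embedded, pairwise disjoint, and disjoint from $a_S\cup b_S$. Choose $r_0\ll r_1$ and a smooth nondecreasing function $\eta:(0,\infty)\to(0,1]$ with $\eta(t)=1$ for $t\ge r_0^2$ and $\eta(t)=t(\log t)^2$ for small $t$. We make the same choices for $B$ and $C$. On each disk, with $s$ centered at the marked point, put
\begin{equation}\label{eq slow}
\sigma=\frac{ds_1\wedge ds_2}{\eta(|s|^2)},\qquad \xi=(\log\lambda)\,\eta(|s|^2)\,(s_1\partial_{s_1}-s_2\partial_{s_2}).
\end{equation}
Extend $\sigma$ by the flat area form. Let $g$ be the time-one map of $\xi$ on the disks of radius $r_1$, and let $g=f$ elsewhere. The two definitions agree for $r_1/2\le |s|\le r_1$, since $f$ preserves each prong.

Let $\vartheta\in\R/\kappa\pi\Z$ be the angle measured from an unstable prong. We give $S$ the smooth structure in which
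\[z=\rho\exp(2i\vartheta/\kappa),\qquad \rho^2=\frac\kappa2\int_0^{|s|^2}\frac{dt}{\eta(t)},\]
is a chart at the marked point. In this chart $\sigma$ is the standard area form. When $\kappa=2$, the stabilizer in the deck group acts by $z\mapsto -z$. The field $\xi$ is Hamiltonian for the function $H=(\log\lambda)s_1s_2$. Near $z=0$ we have $|s|^2=\exp(-\kappa/(2|z|^2))$, and therefore
\begin{equation}\label{eq H}
H=\frac{\log\lambda}{2}\,\exp\Big(-\frac{\kappa}{2|z|^2}\Big)\frac{\operatorname{Im}z^\kappa}{|z|^\kappa}.
\end{equation}
This function is smooth and flat at $0$. Thus $g$ is a $C^\infty$ diffeomorphism preserving $\sigma$, and $g-\id$ is flat at each marked point. It commutes with the deck group, and it descends to the same homeomorphism of $S_0$ for $S=B$ and $S=C$. Interpolating linearly between $1$ and $\eta$ gives an isotopy from $f$ to $g$.

\begin{lemma}\label{lem model}
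\mbox{}
\begin{enumerate}
\item Away from the marked points, $Dg$ maps $\mathcal C^u\setminus0$ into the interior of $\mathcal C^u$, and $Dg^{-1}$ maps $\mathcal C^s\setminus0$ into the interior of $\mathcal C^s$.
\item The map $g$ is topologically conjugate to a pseudo-Anosov homeomorphism with stretch factor $\lambda$.
\item Away from the marked points, the unstable and stable foliations of $g$ are nonsingular. Their leaves are $C^1$ and are tangent to the interiors of $\mathcal C^u$ and $\mathcal C^s$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $s\mapsto\eta(|s|^2)s$ of $\R^2$ is the gradient of a strictly convex function, whose Hessian is positive definite away from $0$. If distinct points $s,s'\in\R^2$ move under the vector field \eqref{eq slow}, then
\begin{equation}\label{eq lyap}
\frac{d}{dt}\big((s_1-s_1')^2-(s_2-s_2')^2\big)=2\log\lambda\,\big\langle s-s',\ \eta(|s|^2)s-\eta(|s'|^2)s'\big\rangle>0.
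\end{equation}
In the same way, the linearized flow strictly increases $ds_1^2-ds_2^2$ on nonzero tangent vectors. So does $Df$. This proves (1).

(2) For nearby $x,y\in S$, let $D_i(x,y)$ be the total variation of $s_i$ along the shortest path from $x$ to $y$. Put $Q=D_1^2-D_2^2$. This function is continuous and vanishes on the diagonal.

Near a marked point, the prongs cut $S$ into quadrants, each invariant under the flow. There $D_i(x,y)=\big||s_i(x)|\pm|s_i(y)|\big|$, with signs depending only on the quadrants containing $x$ and $y$. So we may replace $x,y$ by two points of $\R^2$ moving under \eqref{eq slow}, and apply \eqref{eq lyap}. Away from the marked points, $g=f$ multiplies $D_1$ by $\lambda$ and $D_2$ by $\lambda^{-1}$. Hence there is $\epsilon>0$ such that
\[Q(gx,gy)>Q(x,y)\quad\text{whenever }0<d(x,y)\le\epsilon .\]

We now use Lewowicz's argument to see that $g$ is expansive. Suppose that $x\ne y$ and $d(g^jx,g^jy)\le\epsilon$ for all $j\in\Z$. If $Q(x,y)\ge0$, then $Q(g^jx,g^jy)\ge Q(gx,gy)>0$ for $j\ge1$. These pairs stay away from the diagonal, so by compactness the increments of $Q$ are bounded below. This is impossible, since $Q$ is bounded. If $Q(x,y)<0$, the same argument applies as $j\to-\infty$.

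By the theorem of Hiraide \cite{Hi} and Lewowicz \cite{Le}, an expansive homeomorphism of a closed orientable surface of genus at least two is conjugate to a pseudo-Anosov homeomorphism. The stretch factor is an isotopy invariant, so it equals that of $f$.

(3) We treat the stable foliation. Let $x$ be unmarked, and let $y\ne y'$ lie in a small local stable set of $x$. The sequence $Q(g^jy,g^jy')$, $j\ge0$, increases to $0$, so it is negative. In particular $s_2$ is injective on the local stable set. That set is therefore an arc, and it is a Lipschitz graph over the $s_2$-axis.

If the forward orbit of $x$ converges to a marked point, then an iterate of this arc lies in a straight prong, so the arc is smooth. Otherwise, $g=f$ near $g^jx$ for infinitely many $j$. Every limit of secant lines through $y,y'\to x$ lies in all of the nested cones $Dg^{-j}(\mathcal C^s_{g^jx})$. By (1), no step expands the Hilbert metric of the cone, and each step at which $g=f$ contracts it by a fixed factor. So the intersection of these cones is a line. A Lipschitz graph with a unique limit of secants at each point is $C^1$. In both cases the tangent line at $gx$ lies in $\mathcal C^s$, so by (1) the tangent line at $x$ lies in its interior.
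\end{proof}

\begin{lemma}\label{lem balanced}
There is $\tau>0$, the same for $B$ and $C$, such that the Maslov class of $a_S$ equals $-\tau[\sigma]$ in $H^2(S,a_S;\R)$, and likewise for $b_S$.
\end{lemma}

\begin{proof}
Each of the disks bounded by $a$ or $b$ has flat area $k$, and contains $k$ poles and one vertex of angle $k\pi$. A component $R$ of $S\setminus a_S$ or $S\setminus b_S$ covers one of these disks with some degree $d$. It has flat area $dk$, and contains $dk/2$ marked points with $\kappa=2$ and $d$ marked points with $\kappa=k$. The area added at a marked point by \eqref{eq slow} depends only on $\kappa$. Hence $\int_R\sigma$ is $d$ times a fixed positive constant. The Maslov index of $R$ is $2\chi(R)=-d(k-2)$. These components span the relative second homology.
\end{proof}

\section{Construction of Lagrangian foliations}

In this section we prove Theorem \ref{thm foliation}.

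\subsection{The manifold and the automorphism}

Let $T=B\times C^{n-1}$, with coordinates $(x_0,\dots,x_{n-1})$ and with the sum of the forms $\sigma$ as symplectic form. Let $\iota_j\in G$ act on $x_0$ as a deck transformation, on $x_j$ by the involution of $C$, and trivially on the other coordinates. Put $Y=T/G$.

The stabilizer of a point of $B$ is trivial or equals $\{1,\iota_j\}$ for some $j$. So the points of $T$ with nontrivial stabilizer form a disjoint union of copies of $Z=C^{n-2}$. Each copy is obtained by setting $x_0$ and $x_j$ equal to fixed points of $\iota_j$, and its setwise stabilizer is $\{1,\iota_j\}$. Choosing charts $z$ in these two coordinates identifies a neighborhood of its image in $Y$ with a neighborhood of $0\times Z$ in $(\mathbb C^2/\pm1)\times Z$.

Using \eqref{eq node}, replace each such neighborhood by a neighborhood of $S^2\times Z$ in $T^*S^2\times Z$. The result is a closed symplectic manifold $(X,\omega)$. Let $V\subset X$ be the union of the submanifolds $S^2\times Z$. There is a map $X\to Y$ which collapses their spheres $S^2\times\{pt\}$ and identifies $X\setminus V$ with the smooth part of $Y$.

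A {\em flat pair} is a pair of diffeomorphisms of $B$ and $C$ which commute with the deck groups and are infinitely tangent to the identity at all marked points. A flat pair acts on $T$ factor by factor. By Lemma \ref{lem flat}, it induces a diffeomorphism of $X$ which preserves each component of $V$ and is the identity on its $S^2$ factor. A smooth path of flat pairs induces a smooth isotopy of $X$.

We define $\psi$ to be the diffeomorphism induced by $(g,g)$. It preserves $\omega$ on the dense set $X\setminus V$, so it is a symplectic automorphism. Let $\Sigma$ be the union of $V$ and the image in $X\setminus V$ of the points having a marked coordinate.

\begin{lemma}\label{lem pA}
The automorphism $\psi$ is pseudo-Anosov with stretch factor $\Lambda=\lambda^n$, and $\htop(\psi)=\log\Lambda$.
\end{lemma}

\begin{proof}
The deck group preserves the foliations of $g$. After averaging, it also preserves their transverse measures. The products of the unstable foliations and of the stable foliations, with the product measures, therefore descend to $X\setminus\Sigma$. By Lemma \ref{lem model}, their leaves are locally products of $C^1$ curves, hence Lagrangian, and they are transverse. The measures are scaled by $\lambda^{\mp n}$.

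The product map on $T$ has entropy $n\log\lambda$, and so does its finite quotient on $Y$. The latter is a factor of $\psi$, which gives $\htop(\psi)\ge n\log\lambda$. An ergodic measure of $\psi$ is carried either by $X\setminus V\subset Y$ or by $V$, and $\htop(\psi|_V)=(n-2)\log\lambda$. The variational principle gives equality.
\end{proof}

\begin{lemma}\label{lem pi1}
The manifold $X$ is simply connected.
\end{lemma}

\begin{proof}
Both $\mathbb C^2/\pm1$ and $T^*S^2$ are simply connected, so $\pi_1(X)=\pi_1(Y)$ by van Kampen's theorem. Let $\Pi$ be the group of all lifts of elements of $G$ to the universal cover of $T$. By Armstrong's theorem \cite{Ar}, $\pi_1(Y)=\Pi/\Pi'$, where $\Pi'$ is generated by the elements which have a fixed point.

Let $\Delta$ be the fundamental group of the orbifold $S_0$ with points of order two at the poles. It is generated by involutions $\delta_p$, one for each pole $p$, and $\pi_1(C)$ is the subgroup of even words. We have $\Pi\subset\Delta^n$, and the projection of $\Pi$ to the $0$-th factor has kernel $\pi_1(C)^{n-1}$.

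Suppose that $B$ has monodromy $\iota_j$ at $p$, and let $q$ be any pole. The tuple with $\delta_p$ in position $0$, $\delta_q$ in position $j$ and $1$ elsewhere belongs to $\Pi$ and has a fixed point. Products of two such tuples, with the same $p$, generate $\pi_1(C)$ in position $j$. So $\Pi'$ contains the kernel of the projection. It also maps onto $\Delta$. Hence $\Pi'=\Pi$.
\end{proof}

\subsection{The smooth isotopy class}

Let $t_\alpha,t_\beta$ be the flat pairs obtained from $f_\alpha,f_\beta$ by concentrating the twisting smoothly in thin annuli around $a_S$ and $b_S$. They define a flat pair $t_v$ for every $v\in\Gamma$, and hence a homomorphism
\[\Phi:\Gamma\to\pi_0\operatorname{Diff}(X).\]

\begin{lemma}\label{lem isotopy}
\mbox{}
\begin{enumerate}
\item The image of $\Phi$ acts trivially on $H^*(X;\Q)$.
\item The isotopy class of $\psi$ is $\Phi(w)$.
\item The kernel of $\Phi$ does not depend on the admissible word $w$ used to construct $X$.
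\end{enumerate}
\end{lemma}

\begin{proof}
(1) All components of $a_S$ and $b_S$ are separating. So $t_v$ acts trivially on the rational cohomology of $T$, of $Y$ and of $Z$. The normal Euler class of a component $S^2\times Z$ of $V$ is a nonzero class pulled back from $S^2$. Given a class in $H^*(X;\Q)$, we can therefore subtract Gysin images of classes pulled back from $Z$, so that the restriction of the remainder to each $S^2\times Z$ is pulled back from $Z$. By Mayer--Vietoris, the remainder is pulled back from $Y$. Both kinds of classes are fixed by $\Phi(v)$.

(2) Replace each vertex of $S_0$ by its circle of rays. Consider a homeomorphism of the resulting compact surface which preserves the orientation and each boundary circle, together with a lift to $\R$ of each boundary map. By straightening in collars, this data defines a mapping class relative to the boundary. The assignment is a homomorphism, and it is invariant under isotopies along which the lifts vary continuously.

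The isotopy from $f_\alpha$ to $t_\alpha$ fixes the horizontal rays, so $(f_\alpha,\tilde A_\alpha)$ and $(t_\alpha,\id)$ define the same class. The same holds for $\beta$, and hence for $w$. The isotopy from $f$ to $g$ preserves every prong. Since $\tilde A_w$ is the lift which fixes the prongs, $(f,\tilde A_w)$ and $(g,\id)$ define the same class. Thus $g$ and $t_w$ are isotopic relative to the boundary.

By cutting off $H$ near the marked points, deform $(g,g)$ through flat pairs to a pair which is the identity near the marked points. On $S_0$, the result is smoothly isotopic to $t_w$ relative to a neighborhood of the vertices. Lifting this isotopy to $B$ and $C$ gives a path of flat pairs ending at $t_w$.

(3) The smooth manifold $X$ depends on $w$ only through the charts $z$ at the marked points. For two words, there is an equivariant homeomorphism of $S$ which is supported in small disks around the marked points, is a diffeomorphism away from those points, and carries one system of charts to the other near them. Indeed, one only has to extend the change of charts over an annulus around each vertex of $S_0$. This homeomorphism commutes with $t_\alpha$ and $t_\beta$. It induces a diffeomorphism between the two versions of $X$ which intertwines the two homomorphisms $\Phi$.
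\end{proof}

\subsection{Proof of Theorem \ref{thm foliation}}

By Lemmas \ref{lem pA} and \ref{lem pi1}, only the statement on isotopy remains.

Suppose that $n=2$. Then $H_2(X;\Z)$ is torsion-free, so $\psi$ acts trivially on it by Lemma \ref{lem isotopy}. An orientation-preserving homeomorphism of a closed simply connected $4$-manifold which acts trivially on $H_2$ is topologically isotopic to the identity \cite{Pe,Qu,GGHKP}.

Suppose that $n\ge3$. We use the following standard fact: for a closed simply connected manifold of dimension at least six, the group of smooth isotopy classes acting trivially on rational cohomology contains no nonabelian free group. Indeed, the classes acting trivially on integral homology form a subgroup of finite index. Their homotopy classes form a nilpotent group \cite{DZ}. The classes homotopic to the identity form a solvable group, by the surgery exact sequence and Cerf's theorem; see \cite[Section 13]{Su}.

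By Lemma \ref{lem isotopy}(1), the kernel of $\Phi$ is therefore nontrivial. By Lemma \ref{lem normal}, it contains an admissible word $w$. Construct $(X,\psi)$ from this word. Parts (2) and (3) of Lemma \ref{lem isotopy} show that $\psi$ is smoothly isotopic to the identity. \qed

\section{Applications to Floer homology and entropy}

In this section $w$ is any admissible word.

\subsection{Setting}

Over $X\setminus\Sigma$, the tangent bundle is the sum of $n$ plane bundles, each with its cones $\mathcal C^u,\mathcal C^s$. Call a Lagrangian subspace {\em unstable} if it is a sum of lines in the cones $\mathcal C^u$, and {\em stable} if it is a sum of lines in the cones $\mathcal C^s$. At each point, the subspaces of either kind form a cube, parametrized by the slopes. Let $E$ be the distribution spanned by $\partial_{s_1}$ in all factors, and let $E'$ be spanned by $\partial_{s_2}$ in all factors. A quarter turn in each factor is a homotopy from $E$ to $E'$.

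\begin{lemma}\label{lem divisible}
The distribution $E$ is $e$-divisible.
\end{lemma}

\begin{proof}
The map \eqref{eq node} sends each punctured complex line onto a half-cylinder over a great circle. So the closure of each hypersurface $\{x_i\text{ marked}\}$ meets $V$ in codimension at least three in $X$. Two different such hypersurfaces meet in codimension four. Thus $\Sigma$ is of the form considered in Section 2.1.

Along a hypersurface where $x_i$ is a marked point of angle $\kappa\pi$, the multiplicity is twice the index of the line field $\partial_{s_1}$ at that point. This equals $2-\kappa$, which is $0$ or $-e$.

Now consider a generic point of $V$. The factor $Z$ contributes nothing, so we work in $T^*S^2$. The two relevant marked points have $\kappa=2$, and there the chart $z$ differs from the chart $s$ by a radial reparametrization. So $E$ is homotopic, equivariantly under $\pm1$, to the restriction of a constant distribution on $\mathbb C^2$. The constant distribution descends to all of $T^*S^2\setminus S^2$. Its Maslov class relative to the distribution tangent to the cotangent fibers lies in $H^1(\R P^3;\Z)=0$. The latter distribution extends over $S^2$, so the multiplicity along $V$ is $0$.
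\end{proof}

Let $L,L'\subset X\setminus\Sigma$ be the quotients by $G$ of
\[\tilde L=c_B\times(c_C)^{n-1},\qquad \tilde L'=c'_B\times(c'_C)^{n-1}.\]
The curves $c_C$ and $c'_C$ are connected, and $G$ permutes the components of $c_B$ and of $c'_B$ transitively. The stabilizer $\{1,\iota_1\}$ of a component acts by a translation. Hence $L$ and $L'$ are embedded Lagrangian tori. The tangent spaces of $L$ are unstable and those of $L'$ are stable.

\begin{lemma}\label{lem negative}
The tori $L$ and $L'$ are strongly negative.
\end{lemma}

\begin{proof}
The bundle $TL$ is homotopic to $E|_L$. By Lemmas \ref{lem maslov} and \ref{lem divisible}, $\mu_L$ takes values in $e\Z$, and $e\ge2n-1$.

Put $\zeta=\mu_L+\tau[\omega]\in H^2(X,L;\R)$, with $\tau$ as in Lemma \ref{lem balanced}. By that lemma, the corresponding class of $(T,\tilde L)$ vanishes. By transfer, $\zeta$ vanishes in $H^2(X\setminus V,L;\R)$. So $\zeta$ is a linear combination of the Thom classes of the components of $V$. On a sphere $S^2\times\{pt\}$ in one component, the Thom class of that component takes the value $\pm2$, while the other Thom classes, $\omega$ and $c_1$ vanish. Hence $\zeta=0$. The proof for $L'$ is the same.
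\end{proof}

\subsection{Proof of Theorem \ref{thm lagrangian}}

Let $m\ge1$. By Lemma \ref{lem model}(1), the tangent spaces of $\psi^m(L)$ lie in the interior of the cube of unstable subspaces. They are therefore transverse to every stable subspace, so $\psi^m(L)\pitchfork L'$.

Let $u$ be a strip with boundary on $\psi^m(L)$ and $L'$ joining two intersection points. Deform its linear boundary conditions to $E$ and $E'$ by shrinking the slopes. They remain transverse at both ends, so the index does not change. The pair $(E,E')$ is defined and transverse along the whole boundary of the compactified strip. Hence the index is $\mu(u^*TX,u^*E)$, which is divisible by $e\ge3$. There are no strips of index one, and the Floer differential vanishes.

It remains to count the generators. The same index argument applies on the surface $C$, where the line field $\partial_{s_1}$ is $e$-divisible. A bigon has index one, so neither $g^m(c_C)$ nor $f^m(c_C)$ forms a bigon with $c'_C$. These two curves are isotopic. By the bigon criterion \cite[Proposition 1.7]{FM}, they meet $c'_C$ the same number of times. Thus, on $S_0$,
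\[|g^m(c)\cap c'|=|f^m(c)\cap c'|=2k\,|d_m|,\]
where $d_m=(A^m)_{11}$ if $c=a$ and $d_m=(A^m)_{22}$ if $c=b$. The second equality counts the crossings of the straight closed curve $f^m(c)$ through the cylinder of width $1$ with core $c'$.

The map $T\to S_0^n$ has degree $4^{n-1}$, and $|G|=2^{n-1}$. Therefore
\begin{equation}\label{eq rank}
\dim HF(\psi^m(L),L')=|\psi^m(L)\cap L'|=2^{n-1}\big(2k\,|d_m|\big)^n.
\end{equation}
Neither coordinate axis is an eigendirection of $A$, so $d_m/\lambda^m$ has a nonzero limit. \qed

\subsection{Proof of Theorem \ref{thm entropy}}

The equality is part of Lemma \ref{lem pA}. Let $\phi$ be symplectically isotopic to $\psi$. Since $X$ is simply connected, $\phi^m$ is Hamiltonian isotopic to $\psi^m$. So $\dim HF(\phi^m(L),L')$ is given by \eqref{eq rank}, and Lemma \ref{lem yomdin} gives $\htop(\phi)\ge n\log\lambda$. \qed

\subsection{Proof of Theorem \ref{thm fixed}}

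Each component of the fixed set of $\psi^m$ lies over a $G$-orbit of points $x\in T$ satisfying
\[(g^mx_0,\dots,g^mx_{n-1})=\gamma x\quad\text{for some }\gamma\in G.\]
It is a single point, or a sphere $S^2\times\{pt\}\subset V$. Call it {\em regular} if no coordinate of $x$ is marked. By Lemma \ref{lem model}(1), a regular fixed point is hyperbolic, and its expanding subspace is unstable in the sense of Section 5.1.

\medskip
\noindent{\em Step 1 (Counting components).}
For a deck transformation $\gamma$ of $S$, the equation $g^mx=\gamma x$ has $(1+o(1))\lambda^m$ solutions. To see this, take a Markov partition for $g$ \cite{FLP}, and refine it by its translates so that it is invariant under the deck group. Its transition matrix $M$ is primitive with leading eigenvalue $\lambda$, and commutes with the permutation matrix $P_\gamma$ of $\gamma$. The solutions are periodic points, and the boundary of the partition contains only finitely many periodic points. So their number is $\operatorname{tr}(P_\gamma^{-1}M^m)+O(1)$. The claim follows because $P_\gamma$ fixes the Perron--Frobenius vector.

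Multiplying over the factors and averaging over $G$, we find that the number of regular fixed points is $N_m=(1+o(1))\Lambda^m$. The number of other components is $O(\Lambda^m/\lambda^m)$. This proves the statement on isolated fixed points.

\medskip
\noindent{\em Step 2 (Perturbing the other components).}
We claim that a Hamiltonian perturbation supported near a nonregular component breaks it into at most $N_0$ nondegenerate fixed points, where $N_0$ does not depend on $m$.

Near the component, $X$ splits as $U\times U'$. The factor $U$ is the product of the disks around those marked coordinates on which $\gamma$ acts trivially. If the component is a sphere, we take $\gamma=1$ and replace two of these disks by a neighborhood of $S^2$ in $T^*S^2$. On $U'$ the map has a nondegenerate fixed point, since in each coordinate it is hyperbolic or has derivative $-1$. On $U$ it is the time-$m$ flow $\varphi_K^m$ of the sum $K$ of the functions \eqref{eq H}. The critical set $U_0$ of $K$ is a point or a sphere, and $K$ is flat along $U_0$. There are finitely many local models $(U,K)$.

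After shrinking, $U$ is a semialgebraic submanifold of a Euclidean space. By \eqref{eq node} and \eqref{eq H}, $K$ is definable in the real exponential field, which is o-minimal \cite{Wi}. In an o-minimal structure, the members of a definable family of sets have a bounded number of components. Hence there is $N_0$ such that $K+\ell$ has at most $N_0$ isolated critical points, for every linear function $\ell$. For generic $\ell$, the function $K+\ell$ is Morse.

Fix $m$. On a small neighborhood of $U_0$, and for small $\ell$, the function $m(K+\ell)$ is $C^2$-small. So, for generic small $\ell$, the fixed points of $\varphi^m_{K+\ell}$ near $U_0$ are exactly the critical points there, and they are nondegenerate. Near $U_0$, the map $\varphi^m_{K+\ell}\circ\varphi_K^{-m}$ is generated by a Hamiltonian which tends to $0$ in $C^\infty$ as $\ell\to0$. Multiply this Hamiltonian by a fixed cutoff function on $U\times U'$ equal to $1$ near the component. For small $\ell$, no fixed points arise in the cutoff region. This proves the claim.

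We obtain a nondegenerate Hamiltonian perturbation of $\psi^m$ whose fixed points are the $N_m$ regular ones and $N_m'=o(\Lambda^m)$ others.

\medskip
\noindent{\em Step 3 (The differential).}
Let $M_m=X\times[0,1]/\big((x,1)\sim(\psi^mx,0)\big)$. Since $D\psi^m$ maps unstable subspaces to unstable subspaces, we can interpolate slopes between $D\psi^m(E)$ at time $0$ and $E$ at time $1$. This gives a Lagrangian subbundle $\hat E$ of the vertical tangent bundle of $M_m$, defined outside the suspension of $\Sigma$. It has the same multiplicities as $E$, so it is $e$-divisible. Along the closed orbit of a regular fixed point, $\hat E$ is homotopic to the expanding bundle, because the cubes of unstable subspaces are contractible.

The perturbation in Step 2 is supported away from the regular fixed points. So a Floer cylinder between two of them defines an annulus in $M_m$ bounded by their closed orbits. In any trivialization, the Conley--Zehnder index of a hyperbolic orbit is the Maslov index of its expanding bundle. The index of the cylinder is therefore, up to sign, the Maslov index of the annulus relative to $\hat E$. By Lemma \ref{lem maslov} it is divisible by $e$, and so it is not $1$.

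Thus the differential maps the span of the regular generators into the span of the other generators. Its rank is at most $2N_m'$, and
\[N_m-3N_m'\le\dim HF(\psi^m)\le N_m+N_m'.\]
The last sentence of the theorem follows from Hamiltonian invariance. \qed

\subsection{An example}

\begin{exmp}
Take $n=2$, $k=5$ and $w=\alpha\beta$. Then $B=C$ has genus $4$. The quotient $Y$ is the double cover of $S^2\times S^2$ branched along ten horizontal and ten vertical spheres. The manifold $X$ is obtained by smoothing its $100$ nodes, and has Euler characteristic $168$. We have
\[A=\begin{pmatrix}401&20\\20&1\end{pmatrix},\qquad\lambda=201+20\sqrt{101},\]
and $\dim HF(\psi^m(L),L')=200\,\big((A^m)_{11}\big)^2$. The automorphism $\psi$ is topologically isotopic to the identity, and the least entropy in its symplectic isotopy class is exactly $2\log(201+20\sqrt{101})$.
\end{exmp}

\end{document}
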